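\documentclass[aps,pra,preprint]{revtex4}
\usepackage{amsmath}
\usepackage{amsfonts}

\begin{document}

\title{One-Way Entangled Brachistochrone: Unequal Entangling and Disentangling Rates of a Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We ask the following question: If an interaction creates entanglement quickly, must it also be able to remove entanglement quickly? We show that the answer is no. For two $d$-level systems we construct a Hamiltonian of norm at most one whose entangling rate is at least $\pi^{-1}\ln(d/4)$, while its disentangling rate is below $8$ for all states and all ancillas. This settles the question of whether the maximal rates $\Gamma(H)$ and $\Gamma(-H)$ coincide. The separation is optimal up to a constant factor, since every Hamiltonian obeys $\Gamma(H)\le 7.09\,(2\ln d+1)\,\Gamma(-H)$. The latter bound follows from a dimension-independent converse to the small incremental entangling theorem. As a consequence of the construction, a target entangled state can be reached in constant time although the return to the initial state takes a time at least of order $\ln d$. We also prove that an interaction which disentangles slowly obeys a stronger speed limit for entangling, with the sharp constant $1/\pi$.
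\end{abstract}

\maketitle

\section{Introduction}

Entanglement between two laboratories has to be produced by an interaction, and this takes time. The same is true if we wish to remove entanglement coherently, as we do when a shared register is uncomputed. For a given nonlocal Hamiltonian $H$, these two tasks are governed by two numbers. One is the largest rate $\Gamma(H)$ at which the entropy of entanglement can increase. The other is the largest rate $\Gamma(-H)$ at which it can decrease. The study of such rates was started by D\"ur {\it et al} \cite{dur}, and Bennett {\it et al} \cite{ben} identified the ancilla-assisted rate with the capacity of $H$ to produce Bell pairs.

Pati, Pradhan and Agrawal \cite{ppa} posed the entangled brachistochrone problem, which asks for the least time in which $H$ takes an initial state to a target entangled state. In units with $\hbar=1$, they bounded this time $T$ and the time-averaged entanglement rate $\bar\Gamma$ by
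\begin{equation}
T\ge \frac{S_0}{2\Delta H},\qquad
\bar\Gamma\le 2\ln N\,\frac{\Delta H}{S_0}.
\label{old}
\end{equation}
Here $\Delta H$ is the energy uncertainty, $S_0\le\pi$ is the geodesic distance between the two states, and $N$ is the Schmidt rank. These bounds are unchanged under $H\to-H$. This was taken in Ref.~\cite{ppa} as an indication that the best time-averaged entangling and disentangling rates are equal. The stronger bounds found since then, which we recall in Sec.~III, have the same symmetry.

Whether $\Gamma(H)=\Gamma(-H)$ is stated as an open question both by Bravyi \cite{bravyi} and in Ref.~\cite{ppa}, and to our knowledge it has remained open. For unitary gates the corresponding equality is false, as shown by Linden, Smolin and Winter \cite{lsw} and, with a large separation, by Harrow and Shor \cite{hs}. Bravyi remarked that the former result casts doubt on the equality for Hamiltonians. However, the gate results do not decide the matter. A gate may disentangle very little even though its generator disentangles rapidly at intermediate times.

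In this paper we answer the question and find how large the asymmetry can be. Let $r(d)$ be the supremum of $\Gamma(H)/\Gamma(-H)$ over nonlocal Hamiltonians of two $d$-level systems, with arbitrary ancillas allowed. We prove that
\begin{equation}
\frac{1}{8\pi}\ln\frac d4\;\le\; r(d)\;\le\;7.09\,(2\ln d+1).
\label{main}
\end{equation}
The left inequality comes from an explicit Hamiltonian, for which the time-averaged rates are unequal as well. For this Hamiltonian we obtain a lower bound on the minimum time that exceeds the one in (\ref{old}) by an unbounded factor. The right inequality comes from a universal {\em lower} bound: every Hamiltonian can entangle, and can disentangle, at a rate proportional to the norm of its nonlocal part, with a constant independent of the dimensions. We also show that a Hamiltonian of unit norm whose disentangling rate is $o(\ln N)$ entangles states of Schmidt rank $N$ at a rate at most $(\pi^{-1}+o(1))\ln N$. Our example attains this limit.

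The plan of the paper is as follows. In Sec.~II, we express the entanglement rate as the slope of the mean energy along a local orbit. In Sec.~III, we prove the universal bounds. In Sec.~IV, we construct the Hamiltonian with unequal rates, and in Sec.~V we apply it to the minimum time. In Sec.~VI, we derive the sharp speed limit for interactions that disentangle slowly. Sec.~VII contains our conclusions.

\section{Entanglement Rate and Minimum Time}

Let $H$ act on two systems $A$ and $B$ of finite dimensions $d_A$ and $d_B$, and put $d=\min(d_A,d_B)$. Alice also holds an ancilla $a$ and Bob an ancilla $b$, of arbitrary finite dimensions. We use natural logarithms, and $\|H\|$ is the operator norm. A pure state has a Schmidt decomposition across $aA:Bb$,
\begin{equation}
|\Psi\rangle=\sum_{m=1}^N\sqrt{\lambda_m}\,|\alpha_m\rangle|\beta_m\rangle,\qquad \lambda_m>0,
\end{equation}
and its entanglement is $E(\Psi)=-\sum_m\lambda_m\ln\lambda_m$. We call the numbers $\sqrt{\lambda_m}$ the Schmidt amplitudes. In terms of Alice's operator $K=-\sum_m\ln\lambda_m\,|\alpha_m\rangle\langle\alpha_m|$, the entanglement rate is
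\begin{equation}
\Gamma(\Psi,H)=\frac{d}{dt}E(e^{-iHt}\Psi)\Big|_{t=0}
=\langle\Psi|\,i[H,K]\,|\Psi\rangle .
\label{rate}
\end{equation}
This formula holds also when the reduced state is singular, because eigenvalues that vanish at $t=0$ are $O(t^2)$ and do not contribute. We define $\Gamma(H)=\sup_\Psi\Gamma(\Psi,H)$, where the supremum includes all ancillas. Product states have zero rate, so $\Gamma(H)\ge0$. Since (\ref{rate}) is linear in $H$, every state satisfies $-\Gamma(-H)\le\Gamma(\Psi,H)\le\Gamma(H)$.

Now let $H$ act for a total time $T$, interrupted by any local unitaries on $aA$ and on $Bb$. Free evolution is a special case. If $\delta E$ is the change of entanglement, the mean value theorem gives
\begin{equation}
-\Gamma(-H)\le\bar\Gamma=\frac{\delta E}{T}\le\Gamma(H).
\label{average}
\end{equation}
Short evolutions approach both ends of this interval. Thus $\Gamma(H)$ and $\Gamma(-H)$ are also the suprema of the time-averaged entangling and disentangling rates. A gain $\delta E$ needs a time at least $\delta E/\Gamma(H)$, and a loss needs a time at least $|\delta E|/\Gamma(-H)$.

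Our main tool is the orbit generated by $K$, known as the modular flow. For complex $s$ define
\begin{equation}
|\Psi_s\rangle=e^{isK}|\Psi\rangle=\sum_m\lambda_m^{1/2-is}|\alpha_m\rangle|\beta_m\rangle,
\qquad
f(s)=\langle\Psi_{\bar s}|H|\Psi_s\rangle .
\label{flow}
\end{equation}
The function $f(s)=\langle\Psi|e^{-isK}He^{isK}|\Psi\rangle$ is a finite sum of exponentials $e^{i\omega s}$ with real $\omega$. For real $s$, the vector $\Psi_s$ is a normalized state with the same $K$ as $\Psi$, and $f(s)$ is its mean energy. Differentiating and comparing with (\ref{rate}), we get
\begin{equation}
f'(s)=\Gamma(\Psi_s,H),\qquad -\Gamma(-H)\le f'(s)\le\Gamma(H)\qquad(s\in\mathbb R).
\label{slope}
\end{equation}

To use complex $s$, we regard a bipartite vector $\Xi$ as a matrix and write $\|\Xi\|_p$ for its Schatten norm, which is the $\ell^p$ norm of its Schmidt amplitudes. H\"older's inequality reads $|\langle\Xi'|\Xi\rangle|\le\|\Xi'\|_{p'}\|\Xi\|_p$, where $1/p+1/p'=1$. From (\ref{flow}) we have
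\begin{equation}
\|\Psi_s\|_p=\|\Psi_{\bar s}\|_{p'}=1
\qquad\text{if}\quad \frac1p=\frac12+{\rm Im}\,s,\quad |{\rm Im}\,s|\le\frac12 .
\label{norms}
\end{equation}

\section{Universal Bounds on the Entanglement Rate}

Many upper bounds on the rate are known. Without ancillas, Bravyi \cite{bravyi} found that the largest rate at $\|H\|=1$ is $(1+o(1))\ln d$. With ancillas, Kitaev's small incremental entangling conjecture $\Gamma(H)=O(\|H\|\ln d)$ was proved by Van Acoleyen, Mari\"en and Verstraete \cite{vmv}, and Audenaert \cite{aud} improved the constant. Recently Stottmeister \cite[Theorem 2(iii)]{stott} obtained
\begin{equation}
|\Gamma(\Psi,H)|\le(2\ln d+1)\|H\|
\label{sie}
\end{equation}
for all states and ancillas. Shrimali {\it et al} \cite{shri} refined (\ref{old}) using the variance of $K$, and Kim {\it et al} \cite{kim} bounded R\'enyi entanglement rates in terms of a spectral entangling strength. None of these bounds distinguishes $H$ from $-H$. To compare the two rates we need a bound in the opposite direction.

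Let ${\cal E}_A(X)=(I_A/d_A)\otimes{\rm tr}_A X$, and define ${\cal E}_B$ similarly. The nonlocal part of $H$ is
\begin{equation}
H_0=(1-{\cal E}_A)(1-{\cal E}_B)H .
\end{equation}
The difference $H-H_0$ is a sum of local Hamiltonians, so $\Gamma(\Psi,H)=\Gamma(\Psi,H_0)$. We will prove that {\em every bipartite Hamiltonian satisfies}
\begin{equation}
\frac{\|H_0\|}{\kappa}\le\Gamma(\pm H)\le(2\ln d+1)\|H_0\|,
\qquad \kappa=\frac{25\pi}{16\ln2}<7.09 .
\label{sandwich}
\end{equation}
The right inequality is (\ref{sie}) applied to $H_0$. For the left inequality it is enough to treat the plus sign. We shall construct a state whose orbit (\ref{flow}) has a fixed period and along which the energy varies by an amount of order $\|H_0\|$. The slope must then be large somewhere.

First we turn $\|H_0\|$ into a matrix element between locally orthogonal states. Let $U_1,\dots,U_{d_A^2}$ be the Weyl unitaries on $A$, so that $d_A^{-2}\sum_kU_k^\dagger XU_k={\cal E}_A(X)$. Define two isometries from $A$ to $aA$ by
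\begin{equation}
V_\pm=\frac1{\sqrt2}\Big(|0\rangle_a\otimes I\pm\frac1{d_A}\sum_{k=1}^{d_A^2}|k\rangle_a\otimes U_k\Big).
\end{equation}
They satisfy $V_+^\dagger V_-=0$ and $V_+^\dagger (I_a\otimes X)V_-=\frac12(1-{\cal E}_A)X$. Let $W_\pm$ be the corresponding isometries for Bob. Choose a unit vector $\phi$ of $AB$ with $|\langle\phi|H_0|\phi\rangle|=\|H_0\|$, and put $|\chi_\pm\rangle=(V_\pm\otimes W_\pm)|\phi\rangle$. These unit vectors have orthogonal supports on Alice's side and on Bob's side, and
\begin{equation}
\langle\chi_+|H|\chi_-\rangle=\tfrac14\langle\phi|H_0|\phi\rangle .
\label{element}
\end{equation}

Next we make the orbit periodic. Keeping the Schmidt vectors fixed, we round each Schmidt amplitude of $\chi_+$ to the set $\{4^k:k\in\mathbb Z\}$, and each Schmidt amplitude of $\chi_-$ to the set $\{2\cdot4^k:k\in\mathbb Z\}$. An amplitude $x$ lying between consecutive allowed values $v$ and $4v$ is replaced by a random $\tilde x\in\{v,4v\}$ with mean $x$. All these choices are independent. Since $(\tilde x-v)(\tilde x-4v)=0$, we have
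\begin{equation}
\mathbb E\,\tilde x^2=5vx-4v^2\le\tfrac{25}{16}x^2 .
\end{equation}
Call the rounded vectors $\tilde\chi_\pm$, and let $Z=\|\tilde\chi_+\|_2^2+\|\tilde\chi_-\|_2^2$. Then
\begin{equation}
\mathbb E\,\langle\tilde\chi_+|H|\tilde\chi_-\rangle=\langle\chi_+|H|\chi_-\rangle,
\qquad \mathbb E\,Z\le\tfrac{25}{8}.
\label{means}
\end{equation}

Fix an outcome of the rounding and take $\Psi=(\tilde\chi_++\tilde\chi_-)/\sqrt Z$. By local orthogonality, the two Schmidt decompositions together form a Schmidt decomposition of $\Psi$. Every $\lambda_m$ has the form $4^j/Z$, where $j$ is even for terms from $\tilde\chi_+$ and odd for terms from $\tilde\chi_-$. Put $s_0=\pi/\ln4$. Up to overall phases, (\ref{flow}) gives $\Psi_{s_0}=(\tilde\chi_+-\tilde\chi_-)/\sqrt Z$ and $\Psi_{2s_0}=\Psi$. Integrating $f'\le\Gamma(H)$ over $[0,s_0]$ and over $[s_0,2s_0]$, we find $|f(0)-f(s_0)|\le s_0\Gamma(H)$. This means
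\begin{equation}
4\,\big|{\rm Re}\,\langle\tilde\chi_+|H|\tilde\chi_-\rangle\big|\le Z s_0\,\Gamma(H).
\end{equation}
Taking the mean and using (\ref{element}) and (\ref{means}), we obtain $\|H_0\|\le\frac{25}8s_0\Gamma(H)=\kappa\Gamma(H)$. This proves (\ref{sandwich}).

Combining (\ref{average}) with both sides of (\ref{sandwich}), we arrive at the universal bound
\begin{equation}
\bar\Gamma\le\Gamma(H)\le\kappa\,(2\ln d+1)\,\Gamma(-H),
\label{ratio}
\end{equation}
which gives the right half of (\ref{main}). Using Ref.~\cite{vmv} or Ref.~\cite{aud} in place of (\ref{sie}) would change only the constant.

The lower bound in (\ref{sandwich}) also limits the waiting time from above. Bennett {\it et al} \cite{ben} showed that, starting from a product state and using local operations, Bell pairs can be produced with vanishing error at the asymptotic rate $\Gamma(H)/\ln2$. Therefore the asymptotic minimum time per Bell pair is at most $25\pi/(16\|H_0\|)<4.91/\|H_0\|$, for every nonlocal interaction in any dimension.

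\section{A Hamiltonian with Unequal Rates}

Complex conjugation in a product basis gives $\Gamma(-H)=\Gamma(\bar H)$. Hence the two rates agree whenever $H_0$ is real in some product basis. This covers all two-qubit Hamiltonians, whose nonlocal part has the normal form $\sum_k\mu_k\sigma_k\otimes\sigma_k$ \cite{dur}. It also covers product Hamiltonians, whose capacity is known exactly \cite{clv}. We therefore look at larger systems with complex couplings.

Fix integers $n,q\ge2$. Suppose that $A$ and $B$ each contain mutually orthogonal subspaces of dimensions $q^j$, for $j=0,\dots,n-1$. Let $|\Phi_j\rangle$ be a maximally entangled state of the $j$th pair of subspaces. These states form a ladder with $E(\Phi_j)=j\ln q$. We couple every pair of rungs by the discrete Hilbert transform,
\begin{equation}
H=\frac i\pi\sum_{j,k=0}^{n-1}G_{jk}\,|\Phi_j\rangle\langle\Phi_k|,
\qquad
G_{jk}=\frac1{j-k}\ \ (j\ne k),\qquad G_{jj}=0 .
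\label{ladder}
\end{equation}
With two rungs, this is a rotation between a product state and a maximally entangled state, which is the form of Bravyi's optimal Hamiltonian \cite{bravyi}. The matrix $G$ is a finite section of the Toeplitz operator with symbol $i(\pi-\theta)$, $0<\theta<2\pi$. Thus $\|G\|\le\pi$ and $\|H\|\le1$. We will show that {\em for $q=2$ and every $n\ge2$,}
\begin{equation}
\Gamma(H)\ge\frac{(n-1)\ln2}{\pi},
\qquad
\Gamma(-H)\le\frac{\ln2}\pi+\pi(1+\sqrt2)<8 .
\label{oneway}
\end{equation}
The first rate is reached without ancillas, while the second bound holds for all ancillas.

Let $J$ be Alice's operator that equals $j$ on her $j$th subspace and vanishes on any remaining dimensions. Put $|u\rangle=n^{-1/2}\sum_j|\Phi_j\rangle$ and $\Pi=\sum_j|\Phi_j\rangle\langle\Phi_j|$. The denominators in (\ref{ladder}) cancel in the commutator with $J$, and we find
\begin{equation}
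i[H,J]=\frac1\pi\sum_{j\ne k}|\Phi_j\rangle\langle\Phi_k|
=\frac1\pi\big(n|u\rangle\langle u|-\Pi\big)\ \ge\ -\frac1\pi .
\label{comm}
\end{equation}
So the system can climb the ladder at speed $(n-1)/\pi$, but it can descend only at speed $1/\pi$.

Consider a normalized state $\sum_jc_j|\Phi_j\rangle$ with $c_j>0$ and $c_j^2\propto\nu^{-j}$. On the support of its reduced state, $K$ equals $J\ln(q\nu)$ plus a constant. Its rate is therefore
\begin{equation}
\Gamma(\Psi,H)=\frac{\ln(q\nu)}\pi\Big[\Big(\sum_jc_j\Big)^2-1\Big].
\label{geometric}
\end{equation}
The choice $\nu=1$, that is $\Psi=u$, proves the first part of (\ref{oneway}).

For a general state with ancillas, $K$ need not resemble $J\ln q$ and need not even commute with it. Nevertheless, we now show that the two operators give the same rate up to a bounded error. The method is to differentiate an analytic family, as in the commutator theorem of Rochberg and Weiss \cite{rw}.

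For a sequence $x=(x_0,\dots,x_{n-1})$ of matrices of a common size, let $\|x\|_p$ be the Schatten norm of their direct sum. Let $M_p$ be the least constant such that $\|Gx\|_p\le M_p\|x\|_p$ for matrices of all sizes, where $(Gx)_j=\sum_kG_{jk}x_k$. Since $G^\dagger=-G$, duality gives $M_{p'}=M_p$. We regard vectors of $ab$ as matrices and define
\begin{equation}
R_sx=\sum_jq^{isj}\,|\Phi_j\rangle_{AB}\otimes|x_j\rangle_{ab}.
\end{equation}
Let $1/p=1/2+{\rm Im}\,s$. Then $\|\Phi_j\|_p=q^{j\,{\rm Im}\,s}$, so $\|q^{isj}\Phi_j\|_p=1$. The terms of $R_sx$ have orthogonal supports on both sides, and hence $\|R_sx\|_p=\|x\|_p$. In the same way $R_{\bar s}$ preserves the $p'$-norm, so its adjoint $R_{\bar s}^\dagger$ is a contraction for the $p$-norm. Also,
\begin{equation}
q^{isJ}Hq^{-isJ}=\frac i\pi\,R_s\,G\,R_{\bar s}^\dagger .
\end{equation}

Given any state $\Psi$, consider the entire function
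\begin{equation}
g(s)=\langle\Psi_{\bar s}|\,q^{isJ}Hq^{-isJ}\,|\Psi_s\rangle .
\end{equation}
Fix $p>2$ and put $\eta=1/2-1/p$. On the lines ${\rm Im}\,s=-\eta$ and ${\rm Im}\,s=\eta$ the exponents in (\ref{norms}) are $p$ and $p'$, respectively. By H\"older's inequality, $|g|\le M_p/\pi$ on both lines. The function $g$ is a finite sum of exponentials with real frequencies, so it is bounded in the strip between them. By the maximum principle, $|g|\le M_p/\pi$ throughout the strip. The map $s\mapsto\tanh(\pi s/4\eta)$ takes the strip conformally onto the unit disc and has derivative $\pi/4\eta$ at the origin. Cauchy's estimate on the disc gives $|g'(0)|\le M_p/4\eta$. Evaluating $g'(0)$ with the help of (\ref{rate}), we obtain
\begin{equation}
\Big|\Gamma(\Psi,H)-\ln q\,\langle\Psi|\,i[H,J]\,|\Psi\rangle\Big|\le\frac{M_p}{4\eta}.
\label{transfer}
\end{equation}
Taking $p=4$ or $p=\infty$ and using (\ref{comm}), we conclude that
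\begin{equation}
\Gamma(-H)\le\frac{\ln q}\pi+\min\Big(M_4,\ \frac{M_\infty}2\Big).
\label{down}
\end{equation}

It remains to bound $M_4$ independently of $n$ and of the ancillas. The boundedness of the Hilbert transform in Schatten norms is classical \cite{gk,bourgain}. We include the short proof for $p=4$, which uses a discrete form of Cotlar's identity \cite{cotlar,laeng}. For distinct $j,k,l$ we have
\begin{equation}
\frac1{(j-k)(j-l)}=\frac1{(j-k)(k-l)}+\frac1{(j-l)(l-k)} .
\end{equation}
Let $y=Gx$, and insert this in the terms with $k\ne l$ of $y_j^\dagger y_j=\sum_{k,l\ne j}x_k^\dagger x_l/[(j-k)(j-l)]$. Since $\sum_{l\ne j,k}x_l/(k-l)=y_k+x_j/(j-k)$, the result is
\begin{equation}
y_j^\dagger y_j=\sum_{k\ne j}\frac{x_k^\dagger y_k+y_k^\dagger x_k}{j-k}
+\sum_{k\ne j}\frac{x_k^\dagger x_k+x_k^\dagger x_j+x_j^\dagger x_k}{(j-k)^2}.
\end{equation}
We take the $2$-norm of both sides, as sequences indexed by $j$. The left side gives $\|y\|_4^2$. The first sum gives at most $2\pi\|x\|_4\|y\|_4$, by $\|G\|\le\pi$ and H\"older's inequality. The kernel $(j-k)^{-2}$ is a combination of truncated shifts of total weight at most $\pi^2/3$, so its norm is at most $\pi^2/3$ for every $p$. Each of the three terms of the second sum therefore gives at most $(\pi^2/3)\|x\|_4^2$. Thus
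\begin{equation}
\|y\|_4^2\le2\pi\|x\|_4\|y\|_4+\pi^2\|x\|_4^2 ,
\end{equation}
and so $M_4\le\pi(1+\sqrt2)$. Together with (\ref{down}), this completes the proof of (\ref{oneway}).

The ladder with $q=2$ occupies $2^n-1$ dimensions on each side. For a given $d\ge3$ we take $n=\lfloor\log_2(d+1)\rfloor$. Then $2^{n-1}>d/4$, so $\Gamma(H)\ge\pi^{-1}\ln(d/4)$ and $\Gamma(-H)<8$. This proves the left half of (\ref{main}), which is trivial for $d=2$.

To illustrate the effect in a smaller system, take $n=3$ and $q=12$, so that $d=157$. The absolute row sums of $G$ are at most $2$, and hence $M_\infty\le2$. In (\ref{geometric}) choose $(c_0,c_1,c_2)=(9,6,4)/\sqrt{133}$, for which $\nu=9/4$. Then (\ref{down}) and (\ref{geometric}) give
\begin{equation}
\Gamma(-H)\le1+\frac{\ln12}\pi<1.792,
\qquad
\Gamma(H)\ge\frac{12\ln27}{7\pi}>1.798 .
\end{equation}
So the two rates already differ for a Hamiltonian of rank two acting on eight qubits per side.

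\section{Minimum Time to Reach a Target and to Return}

We now show that the asymmetry persists over a finite time interval. Take the Hamiltonian (\ref{ladder}) with $q=2$, $n\ge3$ and $d_A=d_B=2^n-1$. Let $|u(t)\rangle=e^{-iHt}|u\rangle$. We choose the initial state $\Psi_I=u(-\pi/2)$ and the target state $\Psi_T=u(\pi/2)$. Free evolution reaches the target in time $\pi$.

The entanglement of a state $\sum_jc_j|\Phi_j\rangle$ is $\langle J\rangle\ln2$ plus the Shannon entropy of the weights $|c_j|^2$. The reflection $j\mapsto n-1-j$ fixes $u$ and reverses the sign of $G$. The weights of $\Psi_I$ and $\Psi_T$ are therefore mirror images and have the same Shannon entropy. Also, $\|H\|\le1$ implies that $|\langle u|u(t)\rangle|\ge\langle u|\cos Ht|u\rangle\ge\cos t$ for $|t|\le\pi/2$. Integrating (\ref{comm}), we find
\begin{equation}
E(\Psi_T)-E(\Psi_I)\ge\frac{\ln2}\pi\int_{-\pi/2}^{\pi/2}(n\cos^2t-1)\,dt=\frac{n-2}2\ln2 .
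\label{gain}
\end{equation}
The time-averaged entangling rate is thus at least $(n-2)\ln2/2\pi$, whereas every time-averaged disentangling rate is below $8$. For large $n$ the equality suggested in Ref.~\cite{ppa} fails, with or without ancillas.

For the return journey we allow arbitrary local unitaries. We also allow an entangled ancilla state, provided that it is restored at the end. From (\ref{average}), (\ref{oneway}) and (\ref{gain}), the minimum times obey
\begin{equation}
T_{\rm min}(\Psi_I\to\Psi_T)\le\pi,
\qquad
T_{\rm min}(\Psi_T\to\Psi_I)\ge\frac{(n-2)\ln2}{16}>\frac1{16}\ln\frac d4 .
\label{times}
\end{equation}

Let us compare this with the earlier bounds. In the state $u$, the uncertainty relation and (\ref{comm}) give $2\Delta H\,\Delta J\ge(n-1)/\pi$. Since $\Delta J\le(n-1)/2$, we have $\Delta H\ge1/\pi$, and this value is conserved along $u(t)$. The lower bound on the return time given by (\ref{old}) is therefore at most $\pi^2/2$. The lower bound obtained from (\ref{sie}) is also $O(1)$, since $|\delta E|\le\ln d$ and $\|H\|\ge1/\pi$. In fact, no valid lower bound that is symmetric in the two states can exceed $\pi$ here. The bound (\ref{times}) grows linearly with the number of qubits.

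\section{Optimal Rate for One-Way Hamiltonians}

The ladder entangles at a rate close to $\pi^{-1}\ln N$ in the state $u$, whereas a general Hamiltonian of unit norm can reach $(1+o(1))\ln N$ \cite{bravyi}. We now ask whether this loss of a factor $\pi$ can be avoided while keeping the disentangling rate small. It cannot.

Let $\|H\|\le1$. After a shift of the zero of energy, this is the same as $\Delta H\le1$ in every state. Put $\gamma=\Gamma(-H)$, let $\Psi$ have Schmidt rank $N$, and put $\Lambda=\ln\min(N,d^2)$. We will prove that
\begin{equation}
\Gamma(\Psi,H)\le\frac\Lambda\pi+3\sqrt{(1+\Lambda)(1+\gamma)}+2\gamma+C .
\label{sharp}
\end{equation}
Here and below, $C$ denotes an absolute constant whose value may change from line to line. The model for this result is Putnam's inequality for positive commutators \cite{putnam}, which contains the same factor $1/\pi$ and for which the Hilbert transform is also extremal. Our proof works directly with the function $f$ of (\ref{flow}).

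On the real axis we have $|f|\le1$ and $f'\ge-\gamma$. We claim also that
\begin{equation}
|f(s)|\le e^{\Lambda/2}\qquad\text{for}\quad{\rm Im}\,s=\pm\tfrac12 .
\label{edge}
\end{equation}
Since $f(\bar s)=\overline{f(s)}$, it is enough to take ${\rm Im}\,s=\frac12$. There $\|\Psi_s\|_2\le1$ and $\|\Psi_{\bar s}\|_2=\sqrt N$, so $|f|\le\sqrt N$. Next, $H$ is a sum of at most $d^2$ product operators. It therefore maps a product unit vector to a vector of Schmidt rank at most $d^2$ and of length at most one, whose $1$-norm is at most $d$. Applying this to each term of (\ref{flow}) gives $\|H\Psi_s\|_1\le d$. As $\|\Psi_{\bar s}\|_\infty=1$, we get $|f|\le d$. This proves (\ref{edge}).

We shall sample the nonnegative function $f'+\gamma$ with the weight
\begin{equation}
w(z)=\frac{6(z-\sin z)}{z^3}=\frac32\int_{-1}^1(1-|\omega|)^2e^{i\omega z}\,d\omega .
\end{equation}
On the real axis $w$ is even and positive, with $w(0)=1$ and $\int w=3\pi$. For $x>0$, the derivative $w'(x)$ has the sign of $3\sin x/(2+\cos x)-x$. This expression vanishes at zero and has derivative $-(1-\cos x)^2/(2+\cos x)^2$. So $w$ decreases for $x>0$, and $\int|w'|=2$. The explicit formula also shows that
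\begin{equation}
|w(z)|+|w'(z)|\le\frac{C\,e^{|{\rm Im}\,z|}}{1+|z|^2}.
\label{decay}
\end{equation}

Now set
\begin{equation}
\delta=\sqrt{(1+\Lambda)(1+\gamma)},\qquad
\Omega=\Lambda+2\delta,\qquad
\varphi(s)=\big(f'(s)+\gamma\big)\,w(\delta s).
\end{equation}
On the real axis $\varphi$ is nonnegative and $O(s^{-2})$, and its Fourier transform has compact support. The Poisson summation formula gives
\begin{equation}
f'(0)+\gamma\le\sum_{k\in\mathbb Z}\varphi\Big(\frac{2\pi k}\Omega\Big)
=\frac\Omega{2\pi}\sum_{m\in\mathbb Z}I_m,
\qquad
I_m=\int_{\mathbb R}\varphi(s)\,e^{im\Omega s}\,ds .
\label{poisson}
\end{equation}
For $m=0$, integration by parts and $|f|\le1$ give $I_0\le2+3\pi\gamma/\delta$. For $m\ne0$, the term proportional to $\gamma$ integrates to zero because $\Omega>\delta$. Hence
\begin{equation}
I_m=-\int_{\mathbb R}f(s)\big[\delta\,w'(\delta s)+im\Omega\,w(\delta s)\big]e^{im\Omega s}\,ds .
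\end{equation}
We move the contour to ${\rm Im}\,s=\frac12{\rm sgn}\,m$. This is allowed by (\ref{decay}), since $f$ is bounded in the strip. Using (\ref{edge}), (\ref{decay}) and $\delta\ge1$, we find
\begin{equation}
|I_m|\le C|m|\Omega\,e^{(\Lambda+\delta-|m|\Omega)/2}
=C|m|\Omega\,e^{-\delta/2}\,e^{-(|m|-1)\Omega/2}.
\end{equation}
As $2\le\Omega\le3\delta^2$, the terms with $m\ne0$ contribute at most $C\delta^4e^{-\delta/2}$ to (\ref{poisson}), and this is bounded by an absolute constant. Therefore
\begin{equation}
f'(0)+\gamma\le\frac\Lambda\pi+\frac{2\delta}\pi+\frac{3\Lambda\gamma}{2\delta}+3\gamma+C .
\end{equation}
Since $\Lambda\gamma\le\delta^2$ and $f'(0)=\Gamma(\Psi,H)$, this proves (\ref{sharp}).

The same bound holds for $\bar\Gamma$, with $N$ the largest Schmidt rank met during the evolution. For $\gamma=o(\ln N)$ it gives
\begin{equation}
\bar\Gamma\le\Big(\frac1\pi+o(1)\Big)\ln N .
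\end{equation}
The constant $1/\pi$ cannot be lowered. Indeed, the ladder with $q=2$ has $\gamma<8$, and its state $u$ has $N=2^n-1$ and rate greater than $\pi^{-1}\ln(N/2)$. In particular, among Hamiltonians with $\|H\|\le1$ and $\Gamma(-H)\le8$, the best entangling rate without ancillas is $(\pi^{-1}+o(1))\ln d$. With unrestricted ancillas and $\gamma=o(\ln d)$, the bound (\ref{sharp}) gives $\Gamma(H)\le(2/\pi+o(1))\ln d$. For this class of Hamiltonians it improves (\ref{sie}) by a factor $\pi$.

\section{Conclusion}

We have studied how the entangled brachistochrone depends on the direction of travel. The maximal entangling and disentangling rates of a Hamiltonian are in general different, and so are their time averages. Their ratio can be of order $\ln d$ and can never be of larger order. As a result, a target state may be reached in constant time while every coherent return takes a time that grows with the number of qubits. We have also shown that both rates are bounded below by the norm of the nonlocal part of the Hamiltonian, up to a universal constant. Finally, we have found that slow disentangling costs a factor $\pi$ in the best entangling rate at large Schmidt rank.

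Some questions remain. We have not determined the best constant in $r(d)=\Theta(\ln d)$. The smallest $d$ with $r(d)>1$ lies between $3$ and $157$. For one-way Hamiltonians with unrestricted ancillas, the best coefficient of $\ln d$ lies between $1/\pi$ and $2/\pi$. It would also be interesting to know whether a comparable asymmetry occurs for interactions built from few-body terms.

\end{document}
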